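\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{parag}[theorem]{}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Miss}{Miss}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\id}{id}
\newcommand{\aff}{\mathbb{A}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\Integ}{\mathbb{Z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bV}{\mathcal{V}}
\newcommand{\bG}{\mathcal{G}}
\newcommand{\bH}{\mathcal{H}}
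\newcommand{\BirA}{\Bir(\aff^2)}
\newcommand{\AutA}{\Aut(\aff^2)}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\theenumi}{\alph{enumi}}

\begin{document}

\title[Lines and unique factorization]{Lines and unique factorization for\\ birational endomorphisms of the affine plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the birational endomorphisms of $\aff^2$ whose missing curves are lines, without assuming that these lines are simultaneously rectifiable. We also classify those whose contracting curves are lines, with no assumption on the missing curves. We then prove that the factorization of an arbitrary birational endomorphism into irreducible ones is unique up to equivalence of the factors, including their order. In particular, every irreducible birational endomorphism is prime. The characteristic is arbitrary.
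\end{abstract}

\maketitle

Fix an algebraically closed field $\bk$ of any characteristic. The birational morphisms $\aff^2\to\aff^2$ over $\bk$ form a cancellative monoid $\BirA$, whose units are the automorphisms. Two elements $f,g$ are \emph{equivalent}, written $f\sim g$, when $g\in\AutA\circ f\circ\AutA$. A nonunit is \emph{irreducible} when it is not a composition of two nonunits. The basic examples are the \emph{simple affine contractions} (SACs), the morphisms equivalent to $(x,y)\mapsto(x,xy)$. To $f\in\BirA$ one attaches two finite sets of curves. The set $\Miss(f)$ of \emph{missing curves} consists of the curves of the target that contain only finitely many points of the image. The set $\Cont(f)$ of \emph{contracting curves} consists of the curves of the source that are sent to points. A \emph{line} is a curve isomorphic to $\aff^1$.

The foundations of the subject are due to Daigle \cite{D1,D2}. Russell found an irreducible endomorphism which is not a SAC (see \cite[4.7]{D1}); many others are constructed in \cite{D1,D2,CR}, and \cite{SY} explains how to recognize the compositions of SACs. The work closest to ours is that of Cassou-Nogu\`es and Daigle \cite{CD}. Their main theorem \cite[3.15]{CD} lists the endomorphisms whose missing curves all have degree $1$ in one and the same coordinate system. It also determines which of those have an ``admissible'' configuration of missing curves, or of both missing and contracting curves. Every morphism in their list is a composition of SACs. Russell's example, whose missing curves are three lines that cannot be rectified simultaneously, lies outside it.

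We remove the extra hypotheses from that theorem. Our first result (Theorem~\ref{thm:miss}) is the following.

\smallskip
\emph{All missing curves of $f$ are lines if and only if $f$ is equivalent to a polynomial map $(P,\phi(P)Q^{\pm1})$, where $\phi$ is a nonzero polynomial in one variable and $(P,Q)$ is a birational endomorphism whose missing curves have degree $1$.}
\smallskip

\noindent The pairs $(P,Q)$ are given by explicit formulas, so this is a normal form. The new class contains irreducible elements with arbitrarily many missing curves, such as those of \cite[4.13]{D1} used in \cite[4.1]{CD}. The second result (Theorem~\ref{thm:cont}) gives normal forms for all $f$ whose contracting curves are lines; here the missing curves may be singular. We do not classify the endomorphisms that satisfy neither condition.

The polynomials $P$ that occur above are rational polynomials of simple type. In characteristic zero such polynomials are classified in \cite{MS,NN,CD3}. Those papers concern one polynomial rather than a morphism, and we make no use of them.

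The other principal result of \cite{CD}, Theorem~4.8 there, says that a factor of a composition of SACs and automorphisms is again such a composition. The same paper asks about uniqueness of factorization in $\BirA$, and asks whether irreducible elements are prime, whether SACs are prime, and whether any prime element exists. The survey \cite{CD2} also records the uniqueness problem as open, and we know of no later progress on it. Theorem~\ref{thm:uf} and Corollary~\ref{cor:prime} settle these questions.

\smallskip
\emph{If $p_1\circ\cdots\circ p_r=q_1\circ\cdots\circ q_s$ with all $p_i,q_i$ irreducible, then $r=s$ and $p_i\sim q_i$ for each $i$. Apart from the insertion of automorphisms, the only source of ambiguity is that $(x,xy)$ commutes with $(x,(x-1)y)$. Every irreducible element is prime.}

\medskip
Section~\ref{sec:compl} proves two lemmas on completions of $\aff^2$. Section~\ref{sec:left} shows that the left factors of an endomorphism form a distributive lattice. The two classifications occupy Section~\ref{sec:lines}, and Section~\ref{sec:monoid} treats factorization. The last section depends only on Section~\ref{sec:left}.

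\medskip
\noindent{\bf Conventions.}
Curves and surfaces are irreducible and reduced. The zero-set of a polynomial $F$ is written $\bZ(F)$. A \emph{variable} is a member of a coordinate system of $\aff^2$, and its zero-set is a \emph{coordinate line}. If $C$ is a line, $\deg_CF$ is the degree of the polynomial $F|_C$, taken to be $0$ when $F|_C$ is constant. References to \cite{CD} follow the numbering of the arXiv version.

\section{Completions of $\aff^2$}\label{sec:compl}

\begin{parag}\label{snc}
An \emph{SNC-completion} of $\aff^2$ is a pair $(S,D)$, where $S$ is a nonsingular projective surface containing $\aff^2$ and $D=S\setminus\aff^2$ is a divisor with simple normal crossings. A component of $D$ is \emph{branching} if it meets at least three other components. It is \emph{superfluous} if it has self-intersection $-1$ and is not branching. Two classical facts will be used.
\begin{enumerate}
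\item The dual graph of $D$ is a tree, and the components of $D$ form a basis of $\Pic S$. In particular their intersection matrix has determinant $\pm1$.
\item If $D$ has no superfluous component, its dual graph is a chain.
\end{enumerate}
Over $\mathbb C$, assertion (b) is Ramanujam's theorem \cite{Ram,Mor}. It holds over $\bk$ for the following reason. Every SNC-completion is obtained from $\proj^2$ by blowings-up and blowings-down at infinity, passing only through SNC-completions. Such a sequence can be imitated over $\mathbb C$, with the same weighted dual graphs.
\end{parag}

\begin{lemma}\label{branch}
In an SNC-completion $(S,D)$ of $\aff^2$, any two branching components of self-intersection $-1$ meet.
\end{lemma}

\begin{proof}
Suppose that $A,B$ are two disjoint such components. Contract superfluous components until a completion $(S_0,D_0)$ is reached in which $D_0$ is a chain, and consider the reverse sequence of blowings-up. A component gains a neighbour only when we blow up a point lying on it and on no other component. A newly created component has self-intersection $-1$ and at most two neighbours, so its self-intersection is at most $-2$ once it is branching. Hence $A,B$ come from components $A_0,B_0$ of $D_0$, and $A_0^2,B_0^2\ge0$. If $A_0$ meets $B_0$, their common point has to be blown up as well, so that $A_0^2,B_0^2\ge1=A_0\cdot B_0$. In both cases the independent classes $A_0,B_0$ span a plane on which the intersection form is positive semidefinite. This contradicts the Hodge index theorem.
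\end{proof}

\begin{lemma}\label{cone}
Let $(S,T)$ be an SNC-completion of $\aff^2$, and let $C$ be a coordinate line whose closure satisfies $\bar C\cdot T=1$ and $\bar C^2=d\ge1$. Then $\aff^2$ has a coordinate system $(s,t)$ such that $C=\bZ(t)$ and $s^d/t$ is regular on $S\setminus\bar C$.
\end{lemma}

\begin{proof}
We have $\bar C\cong\proj^1$ and $H^1(S,\mathcal O_S)=0$. So $|\bar C|$ has no base points and defines a morphism $\psi$ from $S$ onto a nondegenerate surface $\Sigma\subseteq\proj^{d+1}$. Since $\deg\psi\cdot\deg\Sigma=d$ and $\deg\Sigma\ge d$, the morphism $\psi$ is birational and $\Sigma$ has degree $d$. By del Pezzo's theorem \cite{EH}, $\Sigma$ is the Veronese surface, a nonsingular rational normal scroll, or $\proj(1,1,d)$ embedded by $\mathcal O(d)$. In particular $\Sigma$ is normal.

Let $T_0$ be the component of $T$ that meets $\bar C$. Its image is a projective line $\ell$. The other components of $T$ are contracted, so $\psi(T)=\ell$. We claim that no curve meeting $\aff^2$ is contracted. Let $F$ be a variable with $C=\bZ(F)$. The only curves of $\aff^2$ disjoint from $C$ are the $\bZ(F-c)$ with $c\ne0$. From $\operatorname{div}(F)\cdot\bar C=0$ we get $\ord_{T_0}F=-d<0$. So the closure of each $\bZ(F-c)$ passes through the point $\bar C\cap T_0$, and the claim follows. By Zariski's main theorem, $\psi$ maps $\aff^2$ isomorphically onto $\Sigma\setminus\ell$.

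Thus $\Sigma$ contains a projective line that generates its class group, which forces $\Sigma=\proj(1,1,d)$. Choose homogeneous coordinates $x_0,x_1,x_2$ of weights $1,1,d$ with $\ell=\{x_0=0\}$. The divisor $\bar C$ is the pullback of a reduced and irreducible hyperplane section other than $\ell$, and we may take the equation of that section as $x_2$. Put $s=x_1/x_0$ and $t=x_2/x_0^d$. Then $s^d/t=x_1^d/x_2$ is regular outside $\bar C$.
\end{proof}

\section{Left factors of a birational endomorphism}\label{sec:left}

In this section $f:X\to Y$ is a birational morphism with $X=Y=\aff^2$. The union of its contracting curves is denoted by $\exc(f)$, and their images are the \emph{fundamental points} of $f$.

\begin{parag}\label{cluster}
A \emph{cluster} is a finite set $K$ of points of $Y$ or infinitely near points which contains all predecessors of each of its members. Let $Y_K\to Y$ be the blowing-up of $K$. For $p\in K$, let $E_p\subseteq Y_K$ be the strict transform of the exceptional curve of $p$, and let $e_p$ be the class of its total transform. The $e_p$ form a basis of $\Pic Y_K=\Integ^K$. In this basis,
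\[
[E_p]=e_p-\sum_{q\text{ proximate to }p}e_q,\qquad [\tilde C]=-\sum_{p\in K}\mu_p(C)\,e_p ,
\]
where $\tilde C$ is the strict transform of a curve $C\subseteq Y$ and $\mu_p$ denotes multiplicity.

There is a cluster $K$ such that $f$ lifts to an open immersion $X\hookrightarrow Y_K$ \cite[2.3]{CD}. Each contracting curve is then an open subset of some $E_p$. A maximal point $p$ of $K$ can be discarded if $E_p\cap X=\emptyset$. So there is a smallest such cluster $K(f)$, namely the set of those $p$ for which $E_p$ meets $X$, together with their predecessors. Put $n(f)=|K(f)|$. A missing curve is \emph{blown up $m$ times} if exactly $m$ points of $K(f)$ lie on it or on its strict transforms.

Let $K=K(f)$ and let $R$ be the set of components of $Y_K\setminus X$. These are curves, since $X$ is affine. They are the strict transforms of the missing curves and certain $E_p$, and
\begin{equation}\label{minus2}
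E_p\in R\ \Longrightarrow\ E_p^2\le-2
\end{equation}
by minimality of $K$. As $X$ has trivial Picard group and only constant units,
\begin{equation}\label{basis}
\text{the classes of the members of $R$ form a basis of $\Integ^K$.}
\end{equation}
\end{parag}

\begin{parag}\label{known}
We collect the known results that are needed. A set of curves is \emph{weakly admissible} if all its members have degree $1$ in a single coordinate system. Equivalently, its members are coordinate lines and any two of them have total intersection number at most $1$ in $\aff^2$ \cite[1.4]{CD}.
\begin{enumerate}
\item We have $n(g\circ f)=n(g)+n(f)$. Automorphisms are characterized by $n=0$, and SACs by $n=1$ \cite[2.5, 2.6, 3.3]{CD}.
\item A missing curve is rational, has one place at infinity, and contains a fundamental point. A point common to two missing curves is fundamental. A singular point of a missing curve lies on a second missing curve \cite[2.6, 2.9]{CD}.
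\item Contracting curves are nonsingular and rational. Nonsingular missing curves, and contracting curves with one place at infinity, are coordinate lines \cite[2.3, 2.13]{CD}.
\item The missing curves of $h\circ g$ are those of $h$ and the closures of the curves $h(C)$ with $C\in\Miss(g)\setminus\Cont(h)$ \cite[2.12]{CD}.
\item Blowing up a point $z$ of a coordinate line $L$ and deleting the strict transform of $L$ gives a SAC $\alpha$ with missing curve $L$ and fundamental point $z$. Every SAC arises in this way, and $(L,z)$ determines $\alpha$ up to an automorphism of its source. If $L\in\Miss(f)$ is blown up once, at $z$, then $f=\alpha\circ f'$ with $f'\in\BirA$ \cite[3.3, 3.5]{CD}.
\item If $n(f)>0$ and $\Miss(f)$ is weakly admissible, then some missing curve is blown up once, and $f$ is a composition of SACs \cite[3.6]{CD}.
\item If $W$ is a nonsingular affine factorial surface and there is a birational morphism $\aff^2\to W$, then $W\cong\aff^2$ (\cite[4.2]{D1}; see also \cite[2.18]{CD}).
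\end{enumerate}
\end{parag}

\begin{definition}
For a cluster $J\subseteq K=K(f)$, let $R(J)$ be the set of members of $R$ whose class lies in $\Integ^J\subseteq\Integ^K$. By \eqref{basis}, $|R(J)|\le|J|$. We call $J$ \emph{tight} if equality holds.

A \emph{left factor} of $f$ is an $h\in\BirA$ such that $f=h\circ g$ for some $g\in\BirA$. We identify $h$ with $h\circ\theta$ for $\theta\in\AutA$, and we write $h\le h'$ if $h$ is a left factor of $h'$.
\end{definition}

The idea of describing factorizations by subsets of $K(f)$, and of recognizing the affine plane by counting curves, comes from \cite[\S\S3--4]{D1}. We prove the version that we need.

\begin{proposition}\label{tight}
The map $h\mapsto K(h)$ is an isomorphism of ordered sets from the left factors of $f$ to the tight clusters. The left factor attached to $J$ is the morphism $W_J\to Y$, where $W_J$ is the complement in $Y_J$ of the images of the members of $R(J)$.
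\end{proposition}

\begin{proof}
Let $f=h\circ g$ and $J=K(h)$, and view the source $W$ of $h$ as an open subset of $Y_J$. The points of $K(g)$ lie over $W$. So $J\sqcup K(g)$ is a cluster over $Y$ whose blowing-up contains $X$. It has $n(f)$ elements by \ref{known}(a), and therefore equals $K$. The components of $Y_J\setminus W$ contain no point of $K\setminus J$, so they give members of $R(J)$. There are $|J|$ of them, by \eqref{basis} applied to $h$. Hence $J$ is tight and $W=W_J$. This argument also shows that $h\le h'$ implies $K(h)\subseteq K(h')$.

Now let $J$ be tight. By the formulas in \ref{cluster}, each member of $R(J)$ is the strict transform of a curve of $Y_J$ that contains no point of $K\setminus J$. So $Y_K\to Y_J$ is an isomorphism over these curves, and it maps $X$ into $W_J$. In the same way $W_{J'}$ maps into $W_J$ for every tight $J'\supseteq J$. It remains to prove that $W_J\cong\aff^2$. The left factor $h$ so obtained then has $K(h)=J$, because $K(h)\subseteq J$ and both $K(h)$ and $J$ have $|R(J)|$ elements: the first by \eqref{minus2}, which shows that $W_J\subseteq Y_J$ is the minimal embedding, and the second by tightness.

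The set $R(J)$ is part of a basis of $\Integ^K$, lies in $\Integ^J$ and has $|J|$ elements. It is therefore a basis of $\Integ^J$, and $\Pic W_J=0$. In view of \ref{known}(g), we only have to show that $W_J$ is affine. Let $S$ be the blowing-up of $\proj^2\supseteq Y$ at $J$, let $L$ be the line at infinity, and put $B=S\setminus W_J$. The components of $B$ form a basis of $\Pic S$.

We claim that $B$ is connected. Otherwise it has a connected component $N$ disjoint from $L$, which is a union of curves $E_p$. The lattice $\Lambda$ spanned by these curves is an orthogonal direct summand of $\Pic S$, hence also of the negative definite lattice $L^\perp=\Integ^J$. As $e_p^2=-1$, each $e_p$ belongs to $\Lambda$ or to its orthogonal complement. So $e_p\in\Lambda$ for some $p$. Choose a maximal point $q$ of $J$ equal or infinitely near to $p$. The curve $E_q$ occurs in the total transform $e_p$, and the exceptional curves are linearly independent, so $E_q\subseteq N$. Then $E_q$ is a member of $R(J)$ of self-intersection $-1$, contrary to \eqref{minus2}.

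Since $B$ is connected and $L^2=1$, there is an effective divisor $A$ with support $B$ that has positive intersection with every component of $B$. Indeed, start from $A=L$ and repeatedly replace $A$ by $kA+B_i$, where $B_i$ is a new component meeting $A$ and $k$ is large. No curve of $S$ is disjoint from $B$, because the components of $B$ generate $\Pic S$. By the Nakai--Moishezon criterion $A$ is ample, so $W_J$ is affine.
\end{proof}

\begin{proposition}\label{lattice}
If $J,J'$ are tight then so are $J\cap J'$ and $J\cup J'$, and $R(J\cup J')=R(J)\cup R(J')$. Consequently the left factors of $f$ form a finite distributive lattice.
\end{proposition}

\begin{proof}
We have $R(J\cap J')=R(J)\cap R(J')$ and $R(J\cup J')\supseteq R(J)\cup R(J')$. Hence
\begin{align*}
|J|+|J'|=|R(J)|+|R(J')|&\le|R(J\cap J')|+|R(J\cup J')|\\
&\le|J\cap J'|+|J\cup J'|=|J|+|J'|,
\end{align*}
and all the inequalities are equalities.
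\end{proof}

This counting argument is familiar from matching theory \cite{DM}. For projective birational morphisms, a distributive lattice of decompositions appears in \cite{BB}.

\section{Endomorphisms whose missing or contracting curves are lines}\label{sec:lines}

\begin{parag}\label{notation}
Fix a coordinate system $(x,y)$. For $\phi\in\bk[x]\setminus\{0\}$, put
\[
v_\phi=(x,\phi(x)y),\qquad j_\phi=(x,\phi(x)/y).
\]
The rational map $j_\phi$ is an involutive automorphism of the open set $U_\phi=\{\phi(x)y\ne0\}$. As in \cite{CD}, we use the following subsets of $\BirA$:
\begin{align*}
\bV&=\{\,v_\phi\mid\phi\in\bk[x]\setminus\{0\}\,\},\\
\bG&=\{\,(x^ay^b,x^cy^d)\mid a,b,c,d\ge0,\ ad-bc=\pm1\,\},\\
\bH&=\{\,(xy^m+p(y),y)\mid m\ge0,\ \deg p<m\,\},\\
\Delta&=\{\,(x,y+b(x))\mid b\in\bk[x]\,\}.
\end{align*}
Here the zero polynomial has degree $-\infty$. Note that $v_\phi\circ\Delta\subseteq\Delta\circ v_\phi$. We also need three SACs:
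\[
\alpha_1=(xy,y),\qquad\alpha_2=(x(1-y),1-y),\qquad\beta=(xy,(x+1)y).
\]
A curve is \emph{vertical} if it has the form $\bZ(x-c)$, and is a \emph{graph} if it has the form $\bZ(y-p(x))$ with $p\in\bk[x]$. The closure of the graph of a rational function of $x$ has one place at infinity only when that function is a polynomial. We call $g\in\BirA$ \emph{straight} if all its missing curves have degree $1$ with respect to $(x,y)$.

Let $\mathcal S$ be the set of morphisms
\begin{equation}\label{list}
\lambda\circ\alpha\circ v\circ\gamma\circ h\qquad\text{and}\qquad\lambda\circ\alpha'\circ\delta\circ v,
\end{equation}
where $\lambda$ is an affine automorphism, $\alpha\in\{\id,\alpha_1,\alpha_2\}$, $\alpha'\in\{\id,\alpha_1\}$, $v\in\bV$, $\gamma\in\bG$, $h\in\bH$ and $\delta\in\Delta$.
\end{parag}

\begin{lemma}\label{straight}
The straight endomorphisms are the elements of $\mathcal S\circ\AutA$.
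\end{lemma}

\begin{proof}
The missing curves of $v\circ\gamma\circ h$ and of $\delta\circ v$ are vertical or equal to $\bZ(y)$. It follows from \ref{known}(d) that the morphisms \eqref{list} are straight.

Conversely, let $g$ be straight. Theorem 3.15(a) of \cite{CD} says that an endomorphism with weakly admissible missing curves is equivalent to some $\alpha\circ v\circ\gamma\circ h$ or $\alpha_1\circ\delta\circ v$. So $g=\omega\circ g_0\circ\theta$ with $g_0\in\mathcal S$ and $\omega,\theta\in\AutA$. If two missing curves of $g$ meet, then $\omega$ carries two crossing curves of degree $1$ to two curves of degree $1$, and so $\omega$ is affine. Otherwise an affine automorphism makes all missing curves vertical. By \cite[3.13]{CD}, an endomorphism with vertical missing curves belongs to $\Delta\circ\bV\circ\AutA$.
\end{proof}

\begin{parag}\label{adapted}
Suppose that the missing curves $C_1,\dots,C_q$ of $f:X\to Y$ are lines. They are coordinate lines by \ref{known}(c). Call an SNC-completion $(S,T)$ of $Y$ \emph{adapted} if $\bar C_i\cdot T=1$ for all $i$ and no two of the $\bar C_i$ meet on $T$. One obtains such a completion from any other by blowing up points at infinity.

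Given an adapted $(S,T)$, let $\hat S$ be the blowing-up of $S$ at $K(f)$, and let $D=\hat S\setminus X$. Write $\tilde C_i$ for the strict transform of $\bar C_i$ in $\hat S$. The $\tilde C_i$ are pairwise disjoint: otherwise further blowings-up would give an SNC-completion of $X$ whose dual graph has a circuit through $T$. For each $i$ the total transform of $T+\bar C_i$ has simple normal crossings. Therefore \emph{$(\hat S,D)$ is an SNC-completion of $X$}. Since the $C_i$ are nonsingular and the $\tilde C_i$ are disjoint, Noether's formula gives:
\begin{equation}\label{noether}
\begin{minipage}{.85\textwidth}\it
For $i\ne j$, the intersection number of $C_i$ and $C_j$ at $z\in Y$ is the number of points of $K(f)$, equal or infinitely near to $z$, that lie on both curves.
\end{minipage}
\end{equation}
\end{parag}

The next result singles out a missing curve that controls all the others.

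\begin{proposition}\label{key}
Suppose that $n(f)>0$ and that all missing curves of $f$ are lines. Then there are a coordinate system $(s,t)$ and an integer $m\ge1$ such that $C=\bZ(t)$ is a missing curve blown up $m$ times, and
\begin{equation}\label{ineq}
(m-1)\deg_{C'}s\ \le\ \deg_{C'}t\ \le\ m\qquad\text{for all }C'\in\Miss(f)\setminus\{C\}.
\end{equation}
\end{proposition}

\begin{proof}
The number $\deg_{C'}t$ is the total intersection number of $C$ and $C'$ in $Y$. So the right-hand inequality holds for every choice of $C$, by \eqref{noether}. The left-hand one is trivial if $m=1$. We may therefore assume that no missing curve is blown up only once. By \ref{known}(f), $\Miss(f)$ is then not weakly admissible, and in particular $q\ge2$.

Choose an adapted completion $(S,T)$ of least Picard number. No component of $T$ is superfluous in $D$. Indeed, such a component could not be the whole of $T$, so it would meet another component of $T$, and contracting it would give a smaller adapted completion. By \eqref{minus2}, a superfluous component of $D$ must thus be one of the $\tilde C_i$.

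Suppose that $D$ has no superfluous component. Then $D$ is a chain by \ref{snc}(b). Hence $T$ is a chain $T_1,\dots,T_r$, we have $q=2$, and we may assume that $\bar C_1$ meets $T_1$ and $\bar C_2$ meets $T_r$. Let $M$ be the intersection matrix of $T$. As the $T_i$ form a basis of $\Pic S$, the number $\bar C_1\cdot\bar C_2$ is the $(1,r)$ entry of $M^{-1}$. The matrix $M$ is tridiagonal, its entries next to the diagonal are $1$, and $\det M=\pm1$. So that entry is $\pm1$. Then $\Miss(f)$ is weakly admissible, a contradiction.

Consequently some missing curve $C$ has $\tilde C^2=-1$. If it is blown up $m$ times, then $\bar C^2=m-1\ge1$. Lemma~\ref{cone} gives coordinates $(s,t)$ such that $C=\bZ(t)$ and $s^{m-1}/t$ is regular outside $\bar C$. This function is regular at the point at infinity of every other missing curve $C'$, which proves the left-hand inequality.
\end{proof}

\begin{proposition}\label{ruling}
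If all missing curves of $f$ are lines, there is a variable $\xi$ such that $\deg_{C'}\xi\le1$ for all $C'\in\Miss(f)$.
\end{proposition}

\begin{proof}
We may assume that $n(f)>0$ and use the notation of \ref{key}. If $m=1$, take $\xi=t$. If $m\ge3$, take $\xi=s$, noting that $m/(m-1)<2$.

Let $m=2$. By \eqref{ineq}, each missing curve has degree $1$ or is a parabola with respect to $(s,t)$. We claim that all the parabolas have the same point at infinity in $\proj^2$. Construct an adapted completion from $\proj^2$ by successively blowing up only those points at infinity where the union of the boundary and the missing curves does not have normal crossings. The point at infinity of a parabola is one of these. The last exceptional curve created over it has self-intersection $-1$, and it is branching in $D$, for otherwise its center would have been a normal crossing. Two different points at infinity would thus give two disjoint branching $(-1)$-components of $D$, contradicting \ref{branch}.

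Now take for $\xi$ a linear form in $s,t$ whose level curves pass through the common point at infinity of the parabolas (any nonzero linear form if there is no parabola).
\end{proof}

\begin{lemma}\label{invert}
Let $f\in\BirA$.
\begin{enumerate}
\item Suppose that $\bZ(y)\in\Miss(f)$. For $a\in\bk$, let $r_a$ be the number of points of $K(f)$, equal or infinitely near to $(a,0)$, that lie on $\bZ(y)$. Put $\pi=\prod_a(x-a)^{r_a}$. Then $j_\pi\circ f$ is a morphism.
\item If $g=j_\phi\circ f$ is a morphism, then $f=j_\phi\circ g$, and $j_\phi$ induces a bijection between the missing curves of $f$ that meet $U_\phi$ and those of $g$ that meet $U_\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The points of $K(f)$ lying on $\bZ(y)$ form a cluster $J$. Along the exceptional curve of the $i$-th point of $J$ over $(a,0)$, the function $x-a$ has order $1$ and $y$ has order $i\le r_a$. So the only pole of $\pi/y$ on $Y_J$ is the strict transform of $\bZ(y)$. The morphism $Y_{K(f)}\to Y_J$ is an isomorphism over that curve, so the image of $X$ avoids it. Hence $\pi/y$ is regular on $X$.

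(b) Since $j_\phi$ is an involutive automorphism of $U_\phi$, we have $f^{-1}(U_\phi)=g^{-1}(U_\phi)$, and $j_\phi$ exchanges $f(X)\cap U_\phi$ and $g(X)\cap U_\phi$.
\end{proof}

We can now state the first classification. Recall that $\bk$ has arbitrary characteristic and that $\mathcal S$ is the explicit family \eqref{list}.

\begin{theorem}\label{thm:miss}
For $f\in\BirA$, the following conditions are equivalent:
\begin{enumerate}
\item all missing curves of $f$ are lines (equivalently, they are nonsingular);
\item in some coordinate system, each missing curve of $f$ is vertical or is a graph;
\item there exist $(P,Q)\in\mathcal S$ and $\phi\in\bk[x]\setminus\{0\}$ such that either
\[
f\sim\big(P,\ \phi(P)\,Q\big),\qquad\text{or}\qquad Q\text{ divides }\phi(P)\ \text{ and }\ f\sim\big(P,\ \phi(P)/Q\big).
\]
\end{enumerate}
For given $(P,Q)\in\mathcal S$, the polynomials $\phi$ such that $Q$ divides $\phi(P)$ form an ideal, which is nonzero exactly when $\bZ(y)$ is a missing curve of $(P,Q)$.
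\end{theorem}

\begin{proof}
If $Q$ divides $\phi(P)\neq0$, then $P$ takes finitely many values on $\bZ(Q)$, so $\bZ(y)$ is a missing curve of $(P,Q)$. The converse is \ref{invert}(a). This proves the last assertion.

(a)$\Rightarrow$(b). Take the variable $\xi$ of \ref{ruling} as first coordinate.

(c)$\Rightarrow$(a). We may assume that $f$ is $v_\phi\circ g$ or $j_\phi\circ g$, with $g$ straight. Let $C$ be a missing curve of $f$ which is neither vertical nor $\bZ(y)$. By \ref{known}(d) or \ref{invert}(b), it is the closure of the graph of $\phi\,\ell^{\pm1}$, where $\ell\in\bk[x]$ has degree at most $1$. As $C$ has one place at infinity, it is a graph, and hence a line.

(b)$\Rightarrow$(c). Let $\mathcal F$ be the set of elements of $\BirA$ of the form $\delta\circ v_\phi\circ g$ or $\delta\circ j_\phi\circ g$, with $\delta\in\Delta$ and $g$ straight. It contains the straight endomorphisms. It is stable under composition on the left with elements of $\Delta$ and of $\bV$, because $v_\psi\circ j_\phi=j_{\psi\phi}$. By \ref{straight}, it suffices to prove:
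\begin{center}\it
if every missing curve of $f$ is vertical or is a graph, then $f\in\mathcal F$.
\end{center}
We use induction on $n(f)$, the case $n(f)=0$ being clear.

Suppose that a vertical missing curve $\bZ(x-c)$ is blown up once. By \ref{known}(e), $f=\delta\circ v_{x-c}\circ f'$ with $\delta\in\Delta$. By \ref{known}(d), a nonvertical missing curve of $f'$ is the closure of the graph of a rational function, so it is a graph. Thus $f'\in\mathcal F$ by induction, and $f\in\mathcal F$.

Assume now that no vertical missing curve is blown up only once, and let $C,m,s,t$ be as in \ref{key}.

\smallskip
\noindent{\bf Case 1:} $C$ is vertical. Then $m\ge2$. After rescaling $s$ and $t$ we have $t=x-c$ and $s=y+b(x)$. For every other missing curve $C'$, \eqref{ineq} gives $\deg_{C'}s\le\deg_{C'}t\le1$. So $\delta\circ f$ is straight, where $\delta=(x,y+b(x))$, and $f\in\mathcal F$.

\smallskip
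\noindent{\bf Case 2:} $C$ is a graph. Composing $f$ with an element of $\Delta$ and rescaling, we may assume that $t=y$ and $s=x+b(y)$. Let $C_i=\bZ(y-p_i(x))$ be the other nonvertical missing curves, and let $\pi$ be as in \ref{invert}(a). Then $\deg\pi=m$, and each $p_i$ is nonzero and divides $\pi$, by \eqref{noether}.

Suppose first that $\deg p_i<m-1$ for some $i$. By \eqref{ineq}, $s$ is constant on $C_i$; that is, $x+b(p_i(x))$ is constant. This forces $\deg b=\deg p_i=1$, and so $m\ge3$. If some $p_k$ had degree $e\ge2$, we would have $\deg_{C_k}s=e$, and \eqref{ineq} would give $(m-1)e\le e$, which is false. So $f$ is straight.

Suppose finally that $\deg p_i\ge m-1$ for all $i$. By \ref{invert}, $g=j_\pi\circ f$ belongs to $\BirA$, and each of its missing curves is vertical, or is $\bZ(y)$, or is one of the curves $\bZ(y-\pi/p_i)$. The polynomials $\pi/p_i$ have degree at most $1$. So $g$ is straight and $f=j_\pi\circ g\in\mathcal F$.
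\end{proof}

\begin{example}
Put $w=xy+1$, $Q=yw$ and $P=Q+(Q-1)w$. The morphism $(P,Q)$ belongs to $\mathcal S$, and its missing curves are $\bZ(y)$, $\bZ(y-1)$ and $\bZ(y-x)$. With $\phi=x(x+1)$ we obtain
\[
f=\big(P,\phi(P)/Q\big)=\big(\,w(y+yw-1),\ (y+yw-1)(w^2+w-x)\,\big).
\]
The missing curves of $f$ are $\bZ(y)$, $\bZ(y-x^2-x)$ and $\bZ(y-x-1)$. The first two meet twice, so $f$ is not covered by \cite[3.15]{CD}.
\end{example}

We turn to contracting curves. While \ref{known}(f) splits off a SAC on the left, the following lemma splits one off on the right.

\begin{lemma}\label{right}
If $n(f)>0$ and all contracting curves of $f$ are lines, then $f=h\circ\alpha$ with $h\in\BirA$ and $\alpha$ a SAC.
\end{lemma}

\begin{proof}
Let $p$ be a maximal point of $K=K(f)$. Then $E_p\cap X$ is a contracting curve, so by \ref{known}(c) it is $\bZ(\xi)$ for a variable $\xi$ of $X$. The curve $E_p$ has exactly one point $z$ outside $X$.

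For general $c\in\bk$, the line $\bZ(\xi-c)$ is closed in $Y_K$. Otherwise its closure would be complete, and would be contracted by $Y_K\to Y$. It follows that $\xi$ extends to a morphism $Y_K\to\proj^1$ which is constant on each member of $R$. Extend it further to a morphism on a nonsingular completion of $Y_K$. This is a $\proj^1$-fibration, so its fibres have normal crossings. The curve $E_p$ and the members of $R$ through $z$ lie in one fibre. Hence exactly one member of $R$ meets $E_p$.

Let $J=K\setminus\{p\}$. Since $[E_p]=e_p$, the set $R(J)$ consists of the members of $R$ disjoint from $E_p$. So $|R(J)|=|K|-1$ and $J$ is tight. By \ref{tight}, $f=h\circ\alpha$ with $n(h)=n(f)-1$, and $\alpha$ is a SAC by \ref{known}(a).
\end{proof}

A set of curves is \emph{admissible} if, in some coordinate system, each of its members is vertical or equal to $\bZ(y)$ \cite[1.7]{CD}.

\begin{theorem}\label{thm:cont}
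For $f\in\BirA$, the following conditions are equivalent:
\begin{enumerate}
\item all contracting curves of $f$ are lines (equivalently, each has one place at infinity);
\item $\Cont(f)$ is admissible;
\item $f$ is equivalent to $\gamma\circ v$ or to $\gamma\circ\beta\circ v$, for some $\gamma\in\bG$ and $v\in\bV$.
\end{enumerate}
\end{theorem}

\begin{proof}
The Jacobian determinants of $\gamma\circ v$ and $\gamma\circ\beta\circ v$ are nonzero and of the form $\psi(x)y^e$. Since they vanish on the contracting curves, (c) implies (b). Clearly (b) implies (a).

Assume (a). We prove by induction on $n(f)$ that $f$ is equivalent to a morphism of one of the following types:
\begin{itemize}
\item[(I)] $v_\phi$, whose exceptional locus is $\bZ(\phi)$;
\item[(II)] an element of $\bG$ with exceptional locus $\bZ(xy)$;
\item[(III)] $\gamma\circ\beta^\epsilon\circ v$ with $\epsilon\in\{0,1\}$ and exceptional locus $\bZ(\psi(x)y)$, where $\psi$ has at least two distinct roots.
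\end{itemize}
If $n(f)\le1$ we have type (I). Otherwise write $f=h\circ\alpha$ as in \ref{right}. Let $L$ be the missing curve of $\alpha$ and $z$ its fundamental point. We have $\exc(f)=\exc(\alpha)\cup\alpha^{-1}(\exc(h))$.

Let $E\in\Cont(h)\setminus\{L\}$. Its strict transform under $\alpha$ is a contracting curve of $f$, hence a line, and it maps birationally to the nonsingular affine curve $E$. This map must be an isomorphism. So $E$ is a line and, by the description of $\alpha$ in \ref{known}(e),
\begin{equation}\label{meet}
\text{$E$ is disjoint from $L$, or meets it transversally at $z$ and nowhere else.}
\end{equation}
Thus $h$ satisfies (a). By induction we may assume that $h$ itself is of type (I), (II) or (III). We may also replace $\alpha$ by any SAC with the same pair $(L,z)$. Observe that a nonvertical $L$ meets every vertical line.

\smallskip
\noindent{\bf Type (I):} $h=v_\phi$, with $\phi$ nonconstant. If $L=\bZ(x-c)$, take $\alpha=\delta\circ v_{x-c}$ with $\delta\in\Delta$. Then $f\sim v_{(x-c)\phi}$. If $L$ is not vertical, \eqref{meet} shows that $\phi$ has only one root and that $L$ is a graph. Up to equivalence, we may then assume that $\phi=x^r$ with $r\ge1$, and that $\alpha=\delta\circ\alpha_1$ with $\delta\in\Delta$. So $f\sim v_{x^r}\circ\alpha_1=(xy,x^ry^{r+1})$, which is of type (II).

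\smallskip
\noindent{\bf Type (II):} $h=\gamma\in\bG$. By \eqref{meet}, $\deg_Lx\le1$ and $\deg_Ly\le1$, so $L$ has degree $1$. There are three possibilities.

If $L$ is an axis, then $z$ is the origin. We may take $\alpha\in\{(x,xy),(xy,y)\}$, and $f$ is of type (II).

If $L$ is parallel to an axis and distinct from it, we may assume that $L=\bZ(x-c)$ with $c\ne0$, because $(y,x)\in\bG$. Then $z=(c,0)$ and $f\sim\gamma\circ v_{x-c}$. The exceptional locus of this morphism is $\bZ(x(x-c)y)$, so it is of type (III).

Otherwise $L$ meets both axes, so $z$ is the origin and $L=\bZ(y-cx)$ with $c\ne0$. If $\tau$ is a diagonal automorphism then $\gamma\circ\tau=\tau'\circ\gamma$ with $\tau'$ diagonal. We may therefore assume that $c=1$ and take $\alpha=\beta$. The exceptional locus of $\gamma\circ\beta$ is $\bZ(x(x+1)y)$, so we have type (III).

\smallskip
\noindent{\bf Type (III).} As $\exc(h)$ contains two vertical lines and $\bZ(y)$, \eqref{meet} gives $L=\bZ(x-c)$ and $z=(c,0)$ for some $c$. Then $f\sim h\circ v_{x-c}$, which is again of type (III).
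\end{proof}

\begin{example}
The morphism $\big(x(x-1)^2y^2,\ x(x-1)^3y^3\big)$ equals $\gamma\circ v_{x-1}$ with $\gamma=(xy^2,xy^3)$. Its contracting curves are three lines, and the cuspidal cubic $\bZ(y^2-x^3)$ is one of its missing curves. So neither of the classes in \ref{thm:miss} and \ref{thm:cont} is described by \cite[3.15]{CD}.
\end{example}

\section{Factorization in the monoid $\BirA$}\label{sec:monoid}

By \ref{known}(a), every nonunit of $\BirA$ is a composition of irreducible elements. Proposition~\ref{lattice} already shows that the number of factors is well defined. To compare the factors themselves, we determine when an endomorphism can have two different irreducible left factors. As before, $v_\phi=(x,\phi(x)y)$.

\begin{proposition}\label{diamond}
Let $p,p'$ be irreducible left factors of $f\in\BirA$ with $K(p)\ne K(p')$. Then there exist $\omega,\theta,\theta'\in\AutA$ and $f'\in\BirA$ such that
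\[
p=\omega\circ v_x\circ\theta,\qquad p'=\omega\circ v_{x-1}\circ\theta',\qquad f=\omega\circ v_x\circ v_{x-1}\circ f'.
\]
\end{proposition}

\begin{proof}
Put $J=K(p)$ and $J'=K(p')$. By \ref{tight} and \ref{lattice}, $J\cap J'$ corresponds to a common left factor of $p$ and $p'$. As these are irreducible and $J\ne J'$, we get $J\cap J'=\emptyset$.

Let $C\in\Miss(p)$ and $C'\in\Miss(p')$. By \ref{tight}, both are missing curves of $f$, the points of $K(f)$ on $C$ belong to $J$, and those on $C'$ belong to $J'$. Since $J\cap J'=\emptyset$, it follows from \ref{known}(b) that $C\ne C'$ and then that $C\cap C'=\emptyset$.

Let $F,F'$ be irreducible equations of $C,C'$. The restriction of $F'$ to $C$ is a unit, and the normalization of $C$ is $\aff^1$. So this restriction is a constant $c$, and $F$ divides $F'-c$. Symmetrically, $F'$ divides $F-c'$ for some $c'\in\bk$. Comparing degrees, we find that $F'=aF+c$ with $a\in\bk^*$.

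This holds for every pair $(C,C')$. So all missing curves of $p$ and of $p'$ are level curves of one polynomial, and they are pairwise disjoint. By \ref{known}(b) they are nonsingular, and by \ref{known}(c) they are coordinate lines. Hence $\Miss(p)$ and $\Miss(p')$ are weakly admissible. By \ref{known}(f) and irreducibility, $p$ and $p'$ are SACs.

Their missing curves are two level curves of a variable. After composing $f,p,p'$ on the left with an automorphism $\omega^{-1}$, we may assume that these curves are $\bZ(x)$ and $\bZ(x-1)$, and that the fundamental points are $(0,0)$ and $(1,0)$. Then \ref{known}(e) gives the formulas for $p$ and $p'$. By \ref{tight} and \ref{lattice}, the left factor of $f$ attached to $J\cup J'$ is obtained by blowing up both points and deleting the strict transforms of both lines. This left factor is $v_{x(x-1)}=v_x\circ v_{x-1}$.
\end{proof}

\begin{definition}
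A \emph{complete factorization} of a nonunit $f$ is a tuple $(p_1,\dots,p_r)$ of irreducible elements with $f=p_1\circ\cdots\circ p_r$. A \emph{move} replaces two consecutive entries according to one of the following rules, where $\omega,\theta\in\AutA$:
\begin{itemize}
\item[(i)] $(p,\ p')\ \longleftrightarrow\ (p\circ\theta,\ \theta^{-1}\circ p')$;
\item[(ii)] $(\omega\circ v_x,\ v_{x-1}\circ\theta)\ \longleftrightarrow\ (\omega\circ v_{x-1},\ v_x\circ\theta)$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:uf}
Any two complete factorizations $(p_1,\dots,p_r)$ and $(q_1,\dots,q_s)$ of a nonunit $f\in\BirA$ are connected by a finite sequence of moves. In particular $r=s$, and $p_i\sim q_i$ for $i=1,\dots,r$.
\end{theorem}

\begin{proof}
A move changes neither the length of a factorization nor the equivalence class of any entry, since $v_x\sim v_{x-1}$. So only the first assertion needs proof. We use induction on $n(f)$. If $f$ is irreducible there is nothing to prove, so let $r,s\ge2$.

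If $K(p_1)=K(q_1)$, then $q_1=p_1\circ\theta$ for some $\theta\in\AutA$, by \ref{tight}. After a move (i) we have $p_1=q_1$. We cancel this factor and apply the inductive hypothesis.

If $K(p_1)\ne K(q_1)$, then \ref{diamond} and two moves (i) allow us to assume that $p_1=\omega\circ v_x$ and $q_1=\omega\circ v_{x-1}$. Cancellation gives
\[
p_2\circ\cdots\circ p_r=v_{x-1}\circ f',\qquad q_2\circ\cdots\circ q_s=v_x\circ f'.
\]
Write $f'=\theta\circ w_1\circ\cdots\circ w_k$, with $\theta\in\AutA$, $k\ge0$ and all $w_i$ irreducible. By induction, the two given factorizations are connected respectively to
\[
(\omega\circ v_x,\ v_{x-1}\circ\theta,\ w_1,\dots,w_k)\quad\text{and}\quad(\omega\circ v_{x-1},\ v_x\circ\theta,\ w_1,\dots,w_k).
\]
These differ by a move (ii).
\end{proof}

We recall the terminology of \cite[\S4]{CD}. One writes $p\mid f$ if $f\in\BirA\circ p\circ\BirA$. A nonunit $p$ is \emph{prime} if $p\mid g\circ f$ implies $p\mid f$ or $p\mid g$. A submonoid is \emph{factorially closed} if it contains $f$ and $g$ whenever it contains $g\circ f$. Let $\mathcal I$ be the set of equivalence classes of irreducible elements; its cardinality is $|\bk|$ by \cite[4.1]{CD}.

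\begin{corollary}\label{cor:prime}
\mbox{}
\begin{enumerate}
\item There is a surjective homomorphism from $\BirA$ to the free monoid on $\mathcal I$ that sends automorphisms to the empty word and each irreducible element to its class.
\item The prime elements of $\BirA$ are exactly the irreducible ones. In particular, SACs are prime.
\item For every $\mathcal J\subseteq\mathcal I$, the submonoid generated by $\AutA$ and the members of the classes in $\mathcal J$ is factorially closed. Every factorially closed submonoid of $\BirA$ is of this form.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Send $p_1\circ\cdots\circ p_r$ to the word $[p_1]\cdots[p_r]$. This is well defined by \ref{thm:uf}.

(b) An irreducible $p$ satisfies $p\mid f$ if and only if the letter $[p]$ occurs in the word of $f$. A letter occurring in the word of $g\circ f$ occurs in that of $f$ or in that of $g$, so $p$ is prime. Conversely, if a prime $p$ equals $g\circ f$, then $n(p)\le n(f)$ or $n(p)\le n(g)$, and one of $f,g$ is an automorphism by \ref{known}(a).

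(c) The submonoid in question consists of the elements whose word uses only letters from $\mathcal J$, so it is factorially closed. Conversely, a factorially closed submonoid contains every automorphism, since $\id=\theta\circ\theta^{-1}$, and it contains all irreducible factors of its members.
\end{proof}

When $\mathcal J$ consists of the class of SACs alone, the first assertion of \ref{cor:prime}(c) is Theorem~4.8 of \cite{CD}.

\begin{thebibliography}{99}

\bibitem{BB}
A.~Bodzenta and A.~Bondal, \emph{Canonical tilting relative generators}, arXiv:1701.08834.

\bibitem{CD}
P.~Cassou-Nogu\`es and D.~Daigle, \emph{Compositions of birational endomorphisms of the affine plane}, Pacific J. Math. \textbf{272} (2014), 353--394; arXiv:1307.3977.

\bibitem{CD2}
P.~Cassou-Nogu\`es and D.~Daigle, \emph{Field generators in two variables and birational endomorphisms of $\aff^2$}, arXiv:1906.08614.

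\bibitem{CD3}
P.~Cassou-Nogu\`es and D.~Daigle, \emph{Rational polynomials of simple type: a combinatorial proof}, arXiv:1611.08045.

\bibitem{CR}
P.~Cassou-Nogu\`es and P.~Russell, \emph{Birational morphisms $\mathbb C^2\to\mathbb C^2$ and affine ruled surfaces}, Affine algebraic geometry, Osaka Univ. Press, Osaka, 2007, pp.~57--105.

\bibitem{D1}
D.~Daigle, \emph{Birational endomorphisms of the affine plane}, J. Math. Kyoto Univ. \textbf{31} (1991), 329--358.

\bibitem{D2}
D.~Daigle, \emph{Local trees in the theory of affine plane curves}, J. Math. Kyoto Univ. \textbf{31} (1991), 593--634.

\bibitem{DM}
A.~L. Dulmage and N.~S. Mendelsohn, \emph{Coverings of bipartite graphs}, Canad. J. Math. \textbf{10} (1958), 517--534.

\bibitem{EH}
D.~Eisenbud and J.~Harris, \emph{On varieties of minimal degree (a centennial account)}, Proc. Sympos. Pure Math. \textbf{46}, Part 1, Amer. Math. Soc., 1987, pp.~3--13.

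\bibitem{MS}
M.~Miyanishi and T.~Sugie, \emph{Generically rational polynomials}, Osaka J. Math. \textbf{17} (1980), 339--362.

\bibitem{Mor}
J.~A. Morrow, \emph{Minimal normal compactifications of $\mathbb C^2$}, Rice Univ. Studies \textbf{59} (1973), 97--112.

\bibitem{NN}
W.~D. Neumann and P.~Norbury, \emph{Rational polynomials of simple type}, Pacific J. Math. \textbf{204} (2002), 177--207.

\bibitem{Ram}
C.~P. Ramanujam, \emph{A topological characterisation of the affine plane as an algebraic variety}, Ann. of Math. \textbf{94} (1971), 69--88.

\bibitem{SY}
V.~Shpilrain and J.-T. Yu, \emph{Birational morphisms of the plane}, Proc. Amer. Math. Soc. \textbf{132} (2004), 2511--2515.

\end{thebibliography}

\end{document}
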